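# Hitting induced subgraphs on graphs of bounded treewidth: the exponent h − 2 is almost never optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$ on $h$ vertices, $H$-IS-Deletion asks for the minimum number of vertices whose removal destroys all induced copies of $H$. Sau and Souza solved it in time $2^{O(t^{h-2})}n$ on graphs of treewidth $t$, and conjectured that this is optimal for most $H$. We disprove the conjecture. For all but an exponentially small fraction of graphs $H$, the problem can be solved in time $2^{O(t^{h-3}\log t)}n$. Conversely, for almost all $H$ the exponent is at least $h-4$ under the Weak Exponential Time Hypothesis. For random $H$ of any fixed edge density below $1-1/\sqrt2$, we give an algorithm with exponent $h-4$, matching this lower bound.

## 1. Introduction

Throughout, copies and embeddings of graphs are *induced*, and constants in $O(\cdot)$ may depend on $H$. The input graph $G$ has $n$ vertices and treewidth $t$. Define

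$$\tau(H)=\inf\{c\ge 0:\ H\text{-IS-Deletion can be solved in time }2^{O(t^c)}n^{O(1)}\}.$$

### Previous results

Sau and Souza [12] gave a $2^{O(t^{h-2})}n$ algorithm for every $H$ with $h\ge3$, extending an algorithm for the claw [3]. Complete graphs [5] and edgeless graphs [12] admit single-exponential algorithms.

Under the Exponential Time Hypothesis (ETH), Sau and Souza showed that the exponent $h-2$ is optimal for $K_h$ minus an edge. It is also optimal for every connected non-complete $H$ in a coloured version of the problem. Their other uncoloured lower bounds concern graphs close to complete or complete bipartite graphs. For general $H$, the known ETH lower bound is only single-exponential [7].

Sau and Souza conjectured that $2^{O(t^{h-2})}$ is tight "for most graphs $H$" [12, Section 6]. I know of no later improvement of their bounds.

### The hardness assumption

Preprints from October 2026 claim to refute ETH by slightly subexponential algorithms; see [8]. Our algorithms are unconditional and do not use those results. For lower bounds we use **Weak ETH** [10], which is compatible with the claims. It states that for no $\varepsilon>0$ can 3-SAT on $N$ variables be solved in time $2^{O(N^{1-\varepsilon})}$.

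Our reductions give somewhat more, in the spirit of [9]. Call $H$ **$r$-hard** if there is a polynomial-time reduction of the following kind. Its input is a 3-CNF formula with a path decomposition of its primal graph, with bags of size at most $w$. Its output is an equivalent instance of the decision version of $H$-IS-Deletion, of pathwidth $O(w^{1/r})$.

If $H$ is $r$-hard, a $2^{o(t^r)}n^{O(1)}$ algorithm would solve 3-SAT in time $2^{o(w)}$ times a polynomial. Taking $w=N$ also shows that Weak ETH implies $\tau(H)\ge r$.

### New results

For a non-edge $ab$ of $H$, let $k(ab)$ be the maximum of $|N(u)\triangle N(c)|$ over $u\in\{a,b\}$ and all vertices $c$ adjacent to neither $a$ nor $b$. We allow $c\in\{a,b\}$. Put

$$
\delta(ab)=\begin{cases}
0&\text{if $a,b$ lie in a common independent set of size 5,}\\
0&\text{if $|N(a)\triangle N(b)|$ is positive and even,}\\
\min\{1,\ 4/(k(ab)+2)\}&\text{otherwise.}
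\end{cases}
$$

Let $\delta(H)$ be the maximum of $\delta(ab)$ over all non-edges.

**Theorem 1.** For every non-complete $H$ with $h\ge4$, $H$-IS-Deletion can be solved deterministically in time
$$2^{O(t^{h-3+\delta(H)}\log^2t)}\,n.$$
If $\delta(H)=0$, it can be solved in time $2^{O(t^{h-3}\log t)}n$.

Here are some consequences.

- If every four vertices have a common non-neighbour, then $\delta(H)=0$. This covers all but a fraction $\binom h4(15/16)^{h-4}$ of the labelled graphs on $h$ vertices, so **the conjecture is false**.
- We have $\tau(H)\le h-2-\frac15$ unless $H$ has two non-adjacent vertices whose neighbourhoods differ in at most one vertex.
- Every non-complete regular graph with pairwise distinct neighbourhoods has $\delta(H)=0$. In particular $2K_2$, a case left open in [12], takes time $2^{O(t\log t)}n$.
- For $K_m$ plus two isolated vertices, $m\ge4$, the exponent was left between $m-1$ and $m$ in [12]. It is at most $m-1+4/(m+1)$.

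**Theorem 2.** Fix $0<p<1$ and let $H$ be the random graph $G(h,p)$. With probability tending to 1 as $h\to\infty$:

1. $H$-IS-Deletion can be solved in time $2^{O(t^{h-3}\log t)}n$;
2. if $p<1-1/\sqrt2$, it can be solved in time $2^{O(t^{h-4}\log t)}n$;
3. $H$ is $(h-4)$-hard.

Thus, under Weak ETH, $h-4\le\tau(H)\le h-3$, and $\tau(H)=h-4$ when $p<1-1/\sqrt2$.

**Theorem 3.** For every sufficiently large $h$, some $h$-vertex graph $H$ with $\delta(H)=0$ is $(h-3)$-hard. So the exponent $h-3$ in Theorem 1 is optimal under Weak ETH.

### Method and credit

The expensive information in [12] is which $(h-2)$-tuples of a bag have an outside vertex with a prescribed adjacency pattern. By inclusion–exclusion, the counts of all patterns on a tuple are determined, up to a few unknowns, by counts on smaller tuples. In an $H$-free graph certain patterns must be rare, and this determines the unknowns.

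Cancelling top-degree terms in this way is familiar from the sparsification of constraint satisfaction problems [4]. We also use the rooted folios of [12] and the idea of keeping only representative partial solutions [1]. Our certificates may depend on the unprocessed part of the graph, like the predictive states of [5]. The lower bounds build on the tuple encoding of [5, 12].

## 2. Dynamic programming from certificates

From now on, $t\ge2$ bounds the bag size of a nice tree decomposition of $G$ with $O(tn)$ nodes. Such a decomposition, with $t=O(\mathrm{tw}(G)+1)$, can be computed in time $2^{O(t)}n$ [2, 6].

A **split** is a partition $(A,S,B)$ of $V(H)$ in which $A$ and $B$ are nonempty and have no edges between them. A **scene** is a graph of treewidth less than $t$ with a vertex partition $(L,X,R)$, where $|X|\le t$ and there are no edges between $L$ and $R$.

A **test** for the split $(A,S,B)$ is an embedding $g$ of $H[S]$ into the graph on $X$. The test is

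- **left** if it extends to an embedding of $H[A\cup S]$ that sends $A$ into $L$;
- **right** if it extends to an embedding of $H[S\cup B]$ that sends $B$ into $R$.

The following is immediate.

> **(★)** A scene is $H$-free if and only if the graphs on $L\cup X$ and $X\cup R$ are $H$-free, and no test of any split is both left and right.

A split **has certificates of length $\beta(t)$** if there is a decoder, running in time $t^{O(1)}$, with the following behaviour. It receives $t$, the graph on $X$, and a string of at most $\beta(t)$ bits. It labels every test either "not left" or "not right". For every $H$-free scene, some string must make all labels true. We never need to find that string.

We use three observations.

- If the decoder can determine whether a test is left, or whether it is right, then it can label the test correctly, by (★). In particular, every split has certificates of length $t^{|S|}$.
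- Certificates for $(A,S,B)$ give certificates for $(B,S,A)$, by exchanging $L$ and $R$.
- When constructing certificates we may assume $|L|+|R|=O(t^h)$. Indeed, keep one witnessing extension for each left or right test, and delete the rest of $L\cup R$. So counts of vertices take $O(\log t)$ bits.

**Lemma 4.** Suppose every split has certificates of length $\beta(t)$, where $t\le\beta(t)\le t^{O(1)}$. Then $H$-IS-Deletion can be solved in time $2^{O(\beta(t))}n$.

*Proof.* We compute the maximum size of an $H$-free vertex set. Let $X_x$ be the bag at a node $x$, and let $V_x$ be the union of the bags in its subtree.

The *profile* of a set $K\subseteq V_x$ consists of its trace $X=K\cap X_x$ and a list of triples $(A,S,g)$. Here $A,S$ are disjoint subsets of $V(H)$ and $g:S\to X$. The triple is listed if $g$ extends to an embedding of $H[A\cup S]$ that sends $A$ into $K\setminus X$.

The profile has size $t^{O(1)}$. It determines whether $K$ is $H$-free, and which tests are left when $L=K\setminus X$. It can be updated in time $t^{O(1)}$:

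- an introduced vertex has no neighbours in $K\setminus X$;
- forgetting a vertex moves its preimage, if any, from $S$ to $A$;
- at a join, $A$ is divided between the children into two sets with no edges between them.

We store sets only through their profiles and sizes. At each node we construct a family $\mathcal F_x$ of $2^{O(\beta(t))}$ $H$-free subsets of $V_x$ with the following invariant.

> For every $H$-free $K\subseteq V(G)$, some $K'\in\mathcal F_x$ has the same trace on $X_x$ as $K$, satisfies $|K'|\ge|K\cap V_x|$, and makes $K'\cup(K\setminus V_x)$ $H$-free.

At a leaf take $\{\emptyset\}$. At any other node, first form candidates from the children's families. At an introduce node, take each set with and without the new vertex. At a forget node, take the same sets. At a join, take all unions of two sets with equal traces. Discard candidates containing $H$. The candidates satisfy the invariant, as one sees by applying the children's invariants one after another.

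Now prune. For each $X\subseteq X_x$ and each tuple of certificate strings, one per split, keep one largest candidate with trace $X$ for which all "not left" labels are true, if there is one.

To check the invariant, take $K$ and a candidate $K'$ that works for it. The graph on $K'\cup(K\setminus V_x)$ is an $H$-free scene, with $X=K\cap X_x$ and $R=K\setminus V_x$. Choose strings that make all its labels true. The candidate $K''$ kept for these strings has $|K''|\ge|K'|$.

Replace $K'$ by $K''$. The "not left" labels are true by the choice of $K''$. The "not right" labels remain true because they depend only on $X\cup R$. By (★), the new scene is $H$-free.

A largest member of the root's family is optimal, and each node takes time $2^{O(\beta(t))}$. ∎

## 3. Short certificates

Fix a split $(\{a\},S,B)$ and an $H$-free scene. Put $d=|S|$. Let $W$ be the set of vertices of $S$ with no neighbour in $\{a\}\cup B$. For $u\in V(H)$, write $P_u=N_H(u)\cap S$.

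The **pattern** of a vertex $v\notin X$ on a test $g$ is $\{j\in S:v\sim g(j)\}$. We say that $v$ **plays** $u$ on $g$ if this pattern is $P_u$. Let $n_g(P)$ be the number of vertices of $L$ with pattern $P$. Thus $g$ is left exactly when $n_g(P_a)>0$.

The **codegree** $m(Y)$ of $Y\subseteq X$ is the number of vertices of $L$ adjacent to all of $Y$.

**Lemma 5.** Let $r\in\{1,2\}$. From the codegrees $m(g(J))$ with $J\subseteq S$ and $|J|\le d-r$, one can compute a function $\kappa_g$ such that
$$(-1)^{|P|}n_g(P)=\kappa_g(P)+\lambda_g(P)\qquad(P\subseteq S).$$
Here $\lambda_g$ is constant if $r=1$, and has the form $\lambda_0+\sum_{j\in P}\lambda_j$ if $r=2$.

The same holds if $L$ is replaced by a subset of $L$ or by $R$, or if vertices are counted with weights.

*Proof.* Inclusion–exclusion gives
$$(-1)^{|P|}n_g(P)=\sum_{P\subseteq J\subseteq S}(-1)^{|J|}m(g(J)).$$
Let $\kappa_g$ consist of the terms with $|J|\le d-r$. The term $J=S$ occurs for every $P$. The term $J=S\setminus\{j\}$ occurs exactly when $j\notin P$. ∎

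Recording all codegrees of sets of size at most $d-r$ takes $O(t^{d-r}\log t)$ bits.

### 3.1 Even differences

**Lemma 6.** If $B=\{b\}$ and $|P_a\triangle P_b|$ is positive and even, the split has certificates of length $O(t^{d-1}\log t)$.

*Proof.* Give the vertices of $L$ weights in $\{1,\dots,t^d+1\}$. Let $\Delta_L(g)$ be the total weight playing $a$ on $g$, minus the total weight playing $b$.

If some vertex of $L$ plays $a$ or $b$ on $g$, then $\Delta_L(g)$ is a nonzero linear form in the weights, because $P_a\ne P_b$. For independent uniform weights, it vanishes with probability at most $1/(t^d+1)$. There are at most $t^d$ tests, so we can choose weights for which none of these forms vanishes.

Define $\Delta_R$ in the same way. Record the weighted codegrees in $L$ and in $R$ of all sets of size at most $d-1$. Since $|P_a|\equiv|P_b|\pmod 2$, Lemma 5 lets the decoder compute $\Delta_L(g)$ and $\Delta_R(g)$.

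If $\Delta_L(g)=0$, then $g$ is not left. If $\Delta_L(g)>0$, then $g$ is left. If $\Delta_L(g)<0$, some vertex of $L$ plays $b$, so by $H$-freeness no vertex of $R$ plays $a$. In that case $g$ is right exactly when $\Delta_R(g)<0$. ∎

### 3.2 Independent sets force rare patterns

Let $C\subseteq W$ be independent. For $u\in C\cup\{a\}$, note that $P_u\cap C=\emptyset$. Let $L_u(g,C)$ be the set of vertices of $L$ whose pattern $P$ on $g$ satisfies $P\setminus C=P_u$. This set depends on $g$ only through $g|_{S\setminus C}$. Call it **small** if it has at most $50t$ vertices.

**Lemma 7.** Consider the sets $L_u(g,C)$ for $u\in C\cup\{a\}$.

1. If they have distinct, pairwise non-adjacent representatives, then $g$ is not right.
2. If $|C|\le4$ and none of them is small, they have such representatives.

*Proof.* For (1), suppose $g$ is right. The representatives, the set $g(S\setminus C)$, and the image of $B$ in $R$ together form a copy of $H$, a contradiction.

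For (2), shrink each set to exactly $M=50t$ vertices, and choose representatives independently and uniformly. The union of two sets spans at most $2M(t-1)$ edges, since the scene has treewidth less than $t$. Their representatives are therefore equal or adjacent with probability at most
$$\frac{4M(t-1)+M}{M^2}<\frac4{50}.$$
There are at most ten pairs of sets, so some choice works. ∎

For $Z\subseteq W$, let $M_Z$ be the following matrix, with rows indexed by $Z$. It has one all-ones column and, for each $j\in S\setminus Z$, the indicator column of $N_H(j)\cap Z$.

**Lemma 8.**

1. If $W$ contains an independent 3-set, the split has certificates of length $O(t^{d-1}\log t)$.
2. Suppose $M_Z$ has full column rank over $\mathbb Q$ for every $Z\subseteq W$ that meets all independent 4-subsets of $W$. Then the split has certificates of length $O(t^{d-2}\log t)$.

*Proof.* Take $r=1$ in (1) and $r=2$ in (2). Record all codegrees of sets of size at most $d-r$.

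Also consider all sets $L_u(g,C)$, where $C\subseteq W$ is independent of size $r+2$. Record which of them are small. For each small one, list the neighbourhoods in $X$ of all its members. There are $O(t^{d-r-2})$ sets, each costing $O(t^2)$ bits, so the total length is as claimed.

When $L_u(g,C)$ is small, the decoder can read off $n_g(P)$ for every $P$ with $P\setminus C=P_u$.

Consider a test $g$. If for some $C$ none of the sets is small, then $g$ is not right, by Lemma 7. If some $L_a(g,C)$ is small, the decoder knows $n_g(P_a)$. In the remaining case, the set
$$Z=\{c\in W:\ L_c(g,C)\text{ is small for some }C\ni c\}$$
meets every independent $(r+2)$-subset of $W$. For each $c\in Z$, the decoder knows $n_g(P_c)$ and $n_g(P_c\cup\{c\})$. Hence it knows $\lambda_g$ at these two patterns.

In (1), $Z$ is nonempty and $\lambda_g$ is constant, so $\lambda_g$ is determined.

In (2), subtracting the two values gives the coefficient $\lambda_c$ for each $c\in Z$. The decoder then knows
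$$\lambda_0+\sum_{j\in P_c\setminus Z}\lambda_j\qquad\text{for every }c\in Z.$$
This linear system has matrix $M_Z$, so it determines the remaining coefficients.

In both cases Lemma 5 now gives $n_g(P_a)$. ∎

### 3.3 One vertex with a different neighbourhood

**Lemma 9.** Let $B=\{b\}$ and $c\in W\cup\{b\}$. Suppose $D=P_a\triangle P_c$ has size $k\ge3$, and put $\delta=4/(k+2)$. Then the split has certificates of length $O(t^{d-1+\delta}\log^2t)$.

*Proof.* We first arrange that every unlabelled test $g$ satisfies:

> **(†)** Every vertex of $L$ playing $a$ on $g$ is adjacent to every vertex of $L$ playing $c$ on $g$.

If $c=b$, this follows from $H$-freeness. If $c\in W$, record one bit for each restriction $g|_{S\setminus\{c\}}$, saying whether $L_a(g,\{c\})$ and $L_c(g,\{c\})$ have distinct non-adjacent representatives. If they do, label $g$ "not right", by Lemma 7. The remaining tests satisfy (†).

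Let $F$ be the current set of unlabelled tests, which the decoder knows. Let $U\subseteq F$ consist of the left ones. The certificate repeatedly reveals whether certain tests are left, and these tests are removed from $F$. When $U$ is empty the certificate ends, and the rest of $F$ is labelled "not left". Put
$$\mu=t^{2-\delta},\qquad \nu=t^{4-2\delta}=t^{k\delta},\qquad q=\lceil2t^\delta\rceil.$$

While some $v\in L$ plays $a$ on at least $\mu$ tests of $F$, record $N(v)\cap X$ and remove these tests. This costs $O(t\cdot t^d/\mu)=O(t^{d-1+\delta})$ bits. Then proceed in rounds, each with three steps.

*Step 1: find the light tests.* For each $g\in U$, choose $v_g\in L$ playing $a$ on $g$. Each vertex is chosen fewer than $\mu$ times. The scene has an orientation with out-degrees less than $t$. Hence at most $2t\mu|U|$ ordered pairs $(g,g')\in U^2$ satisfy $v_g\sim v_{g'}$.

By (†), these include all pairs for which $v_g$ plays $c$ on $g'$. Call $g\in U$ *light* if $v_g$ plays $c$ on at most $4t\mu$ tests of $U$. At least half of $U$ is light.

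*Step 2: remove large batches.* Suppose that, for some light $g$, the vertex $v_g$ plays $c$ on at least $\nu$ tests of $F$. Record $N(v_g)\cap X$, list the at most $4t\mu$ left tests in this batch, and remove the whole batch. Repeat while possible. Over all rounds this costs
$$O\big((t^d/\nu)\,t\mu\log t\big)=O(t^{d-1+\delta}\log t)$$
bits.

*Step 3: hash.* Record maps $\chi_j:X\to[q]$ for $j\in D$, to be chosen below. The *cell* of a test $g$ is $(\chi_j(g(j)))_{j\in D}$. For a cell $\gamma$, let $L_\gamma$ consist of the vertices of $L$ that play $c$ on no test of $F$ in $\gamma$.

For every $J\subsetneq S$, every restriction $g|_J$, and every cell $\gamma$ consistent with this restriction, record the codegree of $g(J)$ in $L_\gamma$. For each $J$ there are at most $t^{|J|}q^{d-|J|}=O(t^{d-1}q)$ such numbers. So this step costs $O(t^{d-1+\delta}\log t)$ bits.

If $g\in F$ lies in $\gamma$, no vertex of $L_\gamma$ plays $c$ on $g$. By Lemma 5 with $r=1$, the decoder can therefore count the vertices of $L_\gamma$ that play $a$ on $g$. If this count is positive, $g$ is left and is removed.

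To choose the maps, take all their values independently and uniformly. Let $g$ be light and still in $F$. After Step 2, $v_g$ plays $c$ on fewer than $\nu$ tests $g'\in F$. Each such $g'$ differs from $g$ at every $j\in D$, so it shares the cell $\gamma$ of $g$ with probability $q^{-k}$. Thus $v_g\in L_\gamma$ with probability at least $1-\nu q^{-k}\ge\frac12$. Some choice of the maps therefore removes at least half of the remaining light tests.

Each round removes at least a quarter of $U$, so $O(\log t)$ rounds suffice. ∎

**Proof of Theorem 1.** Splits with $|S|\le h-3$ have certificates of length $t^{h-3}$. Every other split has the form $(\{a\},S,\{b\})$ for a non-edge $ab$, with $d=h-2$.

- If $a,b$ lie in an independent 5-set, use Lemma 8(1).
- If $|N(a)\triangle N(b)|$ is positive and even, use Lemma 6.
- Otherwise, if $k(ab)\ge3$, use Lemma 9, exchanging $a$ and $b$ if necessary.
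- In the remaining case $\delta(ab)=1$, and one bit per test suffices.

Lemma 4 completes the proof. ∎

## 4. A reduction from 3-SAT

We say that $H$ **has wires of dimension $r$** if, for every $s\ge1$, one can construct in time $s^{O(1)}$ a graph $\Gamma_s$ of the following kind. It has a *core* of $O(s)$ vertices. Outside the core it has $s^r$ disjoint pairs of *terminals*, called *wires*. Moreover:

- **(W1)** After deleting the core, every component has $O(1)$ vertices and at most one terminal.
- **(W2)** Every copy of $H$ contains both terminals of some wire.
- **(W3)** Every wire lies in a copy of $H$ that contains no other terminal.

**Lemma 10.** If $H$ is 3-connected, is not complete, and has wires of dimension $r$, then $H$ is $r$-hard.

*Proof.* Let $Q_1,\dots,Q_m$ be the bags of the given path decomposition, each of size at most $w$. By repeating bags, assign each clause to a bag containing its variables, with at most one clause per bag. Put $s=\lceil(2w)^{1/r}\rceil$.

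*Construction.* Take disjoint copies $\Gamma^1,\dots,\Gamma^m$ of $\Gamma_s$. For each literal $\ell$ over $Q_i$, choose a separate wire of $\Gamma^i$, and name its terminals $\alpha^i_\ell$ and $\beta^i_{\bar\ell}$. Delete the unused terminals. For each clause $C$ and literal $\ell\in C$, add a vertex $z_{C,\ell}$.

The *groups* are the following disjoint sets:

- $\{\alpha^i_x,\alpha^i_{\bar x}\}$ and $\{\beta^i_x,\beta^i_{\bar x}\}$, for each $i$ and each variable $x\in Q_i$;
- $\{z_{C,\ell}:\ell\in C\}$, for each clause $C$.

To *link* two non-adjacent vertices, add $h-2$ new interior vertices that form a copy of $H$ with them. Link the following pairs, all of which are non-adjacent:

- every two vertices in the same group;
- $\beta^i_\ell$ and $\alpha^{i+1}_{\bar\ell}$, for each literal $\ell$ over $Q_i\cap Q_{i+1}$;
- $z_{C,\ell}$ and $\alpha^i_{\bar\ell}$, where $C$ is assigned to $Q_i$.

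The budget is the sum of $|Y|-1$ over all groups $Y$.

Since $H$ is 3-connected, a copy of $H$ containing an interior vertex of a link must be that link. Every other copy is connected and avoids all interior vertices, so it lies in a single $\Gamma^i$.

*Completeness.* Given a satisfying assignment, keep in each group one vertex indexed by a true literal, and delete the other vertices of the group. This meets the budget and hits every link and every wire. By (W2), no copy of $H$ remains.

*Soundness.* Take a solution within the budget. Replace each deleted interior vertex by an end of its link; the result is still a solution. At most one vertex survives in each group. By the budget, exactly one survives in each group, and nothing outside the groups is deleted.

If $\alpha^i_\ell$ survives, then (W3) forces the deletion of $\beta^i_{\bar\ell}$, so $\beta^i_\ell$ survives. If the variable also lies in $Q_{i+1}$, a link then forces $\alpha^{i+1}_\ell$ to survive. The surviving terminals therefore define a consistent assignment. For each clause $C$, the surviving vertex $z_{C,\ell}$ forces $\ell$ to be true.

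*Width.* After deleting all cores, every component has $O(1)$ vertices and has neighbours in at most two cores, which are consecutive. Bags consisting of two consecutive cores and one such component give a path decomposition of width $O(s)=O(w^{1/r})$. ∎

## 5. Random patterns

Fix $0<p<1$ and put $\theta=\max(p,1-p)<1$. Before sampling $H=G(h,p)$, divide its vertex set into nearly equal parts $V_1,V_2$.

**Lemma 11.** With probability tending to 1, the following hold.

- **(R1)** $H$ is 3-connected and contains a copy of $2K_2$. Its cliques and independent sets have size at most $\log^2h$.
- **(R2)** Every set $Y$ of at most five vertices has $((1-p)^{|Y|}+o(1))h$ common non-neighbours.
- **(R3)** For any distinct $u,v$ and any $i\in\{1,2\}$, more than $\sqrt h$ vertices of $V_i\setminus\{u,v\}$ are adjacent to exactly one of $u,v$.
- **(R4)** If $T\subseteq V(H)$ and $|T|\le\sqrt h$, then every map $\pi:V(H)\setminus T\to V(H)$ satisfying $u\sim v\iff\pi(u)\sim\pi(v)$ is the identity.

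*Proof.* Properties (R1)–(R3) are standard consequences of Chernoff and union bounds.

By (R3), a map as in (R4) is injective. There are at most $(h+1)^{\sqrt h}h^{2m}$ choices of $T$ and an injection $\pi$ moving exactly $m\ge1$ vertices. Fix one. At least $m(h-\sqrt h-2)/2$ vertex pairs $e$ in its domain satisfy $\pi(e)\ne e$.

The arcs $e\to\pi(e)$ on these pairs form disjoint paths and cycles, without loops. Deleting one arc from each cycle retains at least half of the arcs. Expose the pairs along the resulting paths. Each arc requires two pairs to have the same adjacency status, which has conditional probability at most $\theta$.

For large $h$, the map therefore preserves adjacency and non-adjacency with probability at most $\theta^{mh/5}$. Finally,
$$(h+1)^{\sqrt h}\sum_{m\ge1}(h^2\theta^{h/5})^m=o(1).\qquad∎$$

### Proof of Theorem 2(1)

By (R2), every non-edge extends greedily to an independent 5-set. Apply Theorem 1. ∎

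### Proof of Theorem 2(2)

We show that every split has certificates of length $O(t^{h-4}\log t)$, and then apply Lemma 4. This is immediate when $|S|\le h-4$.

If $|S|=h-3$, we may assume $|A|=1$. By (R2), the set $W$ contains an independent 3-set, so Lemma 8(1) applies.

It remains to verify the hypothesis of Lemma 8(2) for all splits $(\{a\},S,\{b\})$. Since $(1-p)^2>\frac12$, property (R2) gives $|W|\ge(\frac12+2\varepsilon)h$ for a constant $\varepsilon>0$.

Suppose $Z\subseteq W$ meets every independent 4-subset of $W$. Then $H[W\setminus Z]$ has no independent 4-set and no clique larger than $\log^2h$. The Ramsey bound $R(4,j)=O(j^3)$ gives $|W\setminus Z|=O(\log^6h)\le\sqrt h$.

It therefore suffices to prove full column rank for all $Z$ that omit at most $\sqrt h$ vertices of $W$. Fix $a,b$ and expose only the pairs incident with them. This determines $W$. Suppose $|W|\ge(\frac12+2\varepsilon)h$, and fix such a set $Z$.

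The matrix $M_Z$ has at least $(\frac12+\varepsilon)h$ rows and at most $h/2$ columns. Outside its all-ones column, its entries are independent Bernoulli variables with parameter $p$.

We use Odlyzko's observation [11]. In a fixed subspace of dimension $j$, some $j$ coordinates determine all the others. So a random column lies in that subspace with probability at most $\theta^{|Z|-j}$. Exposing the columns one at a time shows that $M_Z$ fails to have full column rank with probability at most $h\theta^{\varepsilon h}$.

There are at most $h^2(h+1)^{\sqrt h}$ choices of $a,b,Z$, so the total failure probability is $o(1)$. ∎

### Proof of Theorem 2(3)

By (R1) and Lemma 10, it suffices to construct wires of dimension $h-4$. We encode a tuple on the two ends of an edge. Each end encodes half of the tuple, and its neighbours in the other half identify its role in $H$.

Let the edges $a_1a_2$ and $b_1b_2$ form a copy of $2K_2$, and let $S$ be the set of the other $h-4$ vertices. The core is $S\times[s]$, with $(u,x)\sim(v,y)$ exactly when $u\sim v$ in $H$.

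For each $f:S\to[s]$, add four vertices $a_1^f,a_2^f,b_1^f,b_2^f$ and the edges $a_1^fa_2^f$ and $b_1^fb_2^f$. For $z\in\{a_i,b_i\}$, the adjacency between $z^f$ and $(u,x)$ is that between $z$ and $u$ in $H$, except that it is **reversed when $u\in V_i$ and $x\ne f(u)$**. The wires are the pairs $\{a_1^f,b_1^f\}$.

Property (W1) is clear. For (W3), take the four vertices indexed by $f$ together with $\{(u,f(u)):u\in S\}$.

For (W2), consider any embedding of $H$. Let $T$ be the set of vertices mapped outside the core. Then $H[T]$ has maximum degree at most one, so $|T|\le2\log^2h\le\sqrt h$.

Apply (R4) to the first coordinates of the images in the core. Every $u\notin T$ is mapped to a vertex of the form $(u,g(u))$. In particular, $a_1,a_2,b_1,b_2\in T$.

Suppose $v\in T$ is mapped to $z^f$, where $z\in\{a_i,b_i\}$. Then $v$ and $z$ have the same neighbours in $V_{3-i}\setminus T$, so $v=z$ by (R3). Thus $T=\{a_1,a_2,b_1,b_2\}$.

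Because $a_1a_2$ and $b_1b_2$ are edges, the four images are $a_1^f,a_2^f,b_1^{f'},b_2^{f'}$ for some $f,f'$. None of their adjacencies to the vertices $(u,g(u))$ can be reversed. Hence $f=g=f'$, and the copy contains a wire. ∎

### Proof of Theorem 3

Take a graph $J$ on $h-2$ vertices satisfying Lemma 11 with $p=\frac12$. Choose an independent set $\{z,c_1,c_2,c_3\}$ in $J$. Form $H$ by adding two non-adjacent vertices $a,b$, each adjacent to all of $J$ except $c_1,c_2,c_3$.

The graph $H$ is 3-connected. Every non-edge lies in an independent 5-set, either inside $J$ or in $\{a,b,c_1,c_2,c_3\}$. So $\delta(H)=0$.

We construct wires of dimension $h-3$, using $z$ as a sentinel in the sense of [12]. The core consists of $(z,1)$ and all $(u,x)$ with $u\in V(J)\setminus\{z\}$ and $x\in[s]$. Its adjacency is inherited from $J$.

For each $f:V(J)\to[s]$ with $f(z)=1$, add a wire $\{a^f,b^f\}$. The adjacency between either terminal and $(u,x)$ is that between $a$ and $u$, reversed when $x\ne f(u)$. The terminals form an independent set, and all are adjacent to $(z,1)$. Properties (W1) and (W3) are clear.

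For (W2), consider an embedding of $H$, and let $T$ be the set of vertices mapped to terminals. This set is independent, so by (R1) and (R4) every $u\in V(J)\setminus T$ is mapped to some $(u,g(u))$.

If $a$ or $b$ were mapped into the core, then $J$ would have a vertex adjacent to all but $O(\log^2h)$ of its vertices, contrary to (R2). Hence $a,b\in T$, and therefore $T\subseteq\{a,b,c_1,c_2,c_3\}$.

It follows that $z$ is mapped to $(z,1)$. No $c_i$ is adjacent to $z$, so no $c_i$ is mapped to a terminal. Thus $T=\{a,b\}$. Both images have unreversed adjacencies to all vertices $(u,g(u))$, so they form the wire $\{a^g,b^g\}$. Lemma 10 completes the proof. ∎

## 6. What remains open

For $p\ge1-1/\sqrt2$, including the uniform case $p=\frac12$, we determine the typical exponent only to within one: under Weak ETH it lies in $[h-4,h-3]$. Above this threshold, the linear system in Lemma 8(2) has more unknowns than equations. Whether the exponent is still $h-4$ there remains open.
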